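# Sharp expansions for small ischemic regions of arbitrary shape and degenerate conductivity in the monodomain and bidomain–torso models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a two-term expansion of the boundary potential caused by a small ischemic region ω. It holds for the monodomain model, the bidomain model, and the bidomain model coupled to a torso. The set ω is any measurable subset of the heart, and the constants are independent of the lower bound for its conductivity. In three dimensions, at bounded contrast, the errors after one and two terms are $O(|\omega|^{4/3})$ and $O(|\omega|^{5/3})$. Both exponents are optimal. At degenerate contrast the first-order formula holds when the resistivity tends to zero in $L^{3/2}(\omega)$, and the exponent $3/2$ cannot be lowered.

## 1. Introduction

### Previous results

Beretta, Cavaterra and Ratti [1, Theorem 3] studied the monodomain Aliev–Panfilov system in dimension $d=2,3$. On a set $\omega_n$, the ionic current $f$ is switched off and the conductivity $K_0$ is replaced by $K_1$. They assume that the sets stay in a fixed compact subset of the heart Ω, and that $K_1$ is a fixed positive definite $C^2$ tensor with $K_1\le K_0$ and the same eigenvectors as $K_0$. If $|\omega_n|\to0$, they prove that along a subsequence

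$$
\int_0^T\!\!\int_{\partial\Omega}K_0\nabla\Phi\cdot\nu\,(u_{\omega_n}-u)
=|\omega_n|\int_0^T\!\!\int\big(\mathcal M(K_0-K_1)\nabla u\cdot\nabla\Phi+f\Phi\big)\,d\mu\,dt+o(|\omega_n|)\tag{1.1}
$$

for every $C^1$ adjoint state Φ. Here μ is a probability measure and $\mathcal M\in L^2(\mu)$. This extends [2, 3] and is the strongest expansion I know for a time-dependent cardiac model. Coupling to a torso is proposed in [1] as future work. The later paper [9] concerns a different question, the unique determination of cavities.

More is known for the linear stationary conductivity equation.

- Capdeboscq and Vogelius [4] proved the first-order formula for arbitrary interior measurable sets at bounded contrast.
- Ammari and Kang [6] obtained higher-order terms for dilates of fixed shapes.
- Expansions uniform in the contrast are known for diametrically small [7] and thin [8] inclusions.
- Capdeboscq and Ong [5] allow arbitrary interior sets and unbounded contrast. Their formula is normalized by $\mathsf d=\int_\omega|K+K_0K^{-1}K_0|$ and has error $o(\mathsf d)$. For a nearly insulating ball, $\mathsf d$ is much larger than the signal.

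### What is new

1. **Optimal rates and a second term for arbitrary sets.** We replace the $o(|\omega|)$ in (1.1) by a uniform estimate with no subsequence, and we identify the next term.
2. **Fewer hypotheses.** The set may touch the boundary. Its conductivity need only be measurable, with no ordering or common eigenvectors.
3. **Degenerate conductivity.** The error is relative to the polarization energy of the inclusion. In three dimensions we find the critical integrability exponent of the resistivity.
4. **Bidomain and ECG models.** These are covered for the Aliev–Panfilov, FitzHugh–Nagumo and Rogers–McCulloch kinetics. No comparison principle for the evolution system is used.

Unlike [5], we keep a fixed upper bound on the conductivity.

The proof adapts Wheeler's elliptic projection from finite element analysis [11], together with correctors as in [4] and in homogenization theory. Even for the bidomain system, the projection splits into scalar elliptic problems. Their maximum principle is enough to control the cubic nonlinearity.

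## 2. Setting and results

### The models

Let $d\in\{2,3\}$ and let $\Omega\subset\mathbb R^d$ be a bounded $C^2$ domain. We use one notation for all models.

- **Monodomain.** Put $D=\Omega$, $[\varphi]=\varphi$ and $V=H^1(\Omega)$.
- **Bidomain.** Let $\Omega_e$ be either Ω (insulated heart) or a bounded $C^2$ domain containing $\overline\Omega$ (heart and torso). Let $D$ be the disjoint union of Ω and $\Omega_e$. A function on $D$ is a pair $\varphi=(\varphi^i,\varphi^e)$. Put $[\varphi]=\varphi^i-\varphi^e|_\Omega$ and $V=\{\varphi\in H^1(D):\int_{\Omega_e}\varphi^e=0\}$.

For $\omega\subset\Omega$, let $\omega^*\subset D$ be the union of its one or two copies. The *pieces* of $D$ are the copies of Ω and the torso $\Omega_e\setminus\overline\Omega$. Let $\mathcal C^2$ be the space of functions in $H^1(D)$ that are $C^2$ on the closure of each piece.

Unlabelled integrals, $L^r$ norms $\|\cdot\|_r$ and $L^2$ products $(\cdot,\cdot)$ are over $D$, or over Ω for functions defined there. Repeated indices are summed.

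The healthy conductivity $K_0$ on $D$ is symmetric, uniformly elliptic and Lipschitz on each piece, with $K_0\le\Lambda\,\mathrm{Id}$. An *ischemia* is a measurable set $\omega\subset\Omega$ of positive measure together with a measurable symmetric tensor $K$ such that

$$
K=K_0\ \text{ off }\omega^*,\qquad \kappa(x)\,\mathrm{Id}\le K(x)\le\Lambda\,\mathrm{Id}\ \text{ on }\omega^*.
$$

Here κ is measurable, $\kappa\le1$ and $\operatorname{ess\,inf}\kappa>0$. The last condition is purely qualitative. Put

$$
B=K_0-K,\qquad \Omega'=\Omega\setminus\omega,\qquad a(\varphi,\psi)=\int K\nabla\varphi\cdot\nabla\psi,
$$

$$
\langle\varphi,\psi\rangle=a(\varphi,\psi)+(\varphi,\psi),\qquad \|\varphi\|_K^2=\langle\varphi,\varphi\rangle.
$$

Define $a_0$ and $\langle\cdot,\cdot\rangle_0$ in the same way with $K_0$.

The kinetics are

$$
f(v,w)=Av^3+\pi_1(v)+(c_0+c_1v)w,\qquad g(v,w)=\lambda w+\pi_2(v),
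$$

where $A>0$ and $\pi_1,\pi_2$ are polynomials of degree at most two. This includes the three models named above. Fix $v_0\in L^2(\Omega)$, $w_0\in L^\infty(\Omega)$ and a bounded stimulus $I$. Write $\mathcal F(v)=f(v,w)$, where $w$ solves $\partial_tw+g(v,w)=0$, $w(0)=w_0$.

A *weak solution* is a function $u_\omega\in L^2(0,T;V)$ such that $v_\omega=[u_\omega]$ belongs to $C([0,T];L^2)\cap L^4(\Omega'\times(0,T))$, $v_\omega(0)=v_0$, and

$$
\frac d{dt}(v_\omega,[\varphi])+a(u_\omega,\varphi)+\int_{\Omega'}\mathcal F(v_\omega)[\varphi]=(I,[\varphi])\qquad\forall\varphi\in H^1(D).\tag{2.1}
$$

In the monodomain case with $I=0$ this is the model of [1]. With a torso it is the usual heart–torso system [13].

The *healthy solution* $(u,v,w)$ corresponds to $\omega=\emptyset$. We assume

$$
u\in W^{1,1}(0,T;\mathcal C^2).\tag{R}
$$

Proposition 5 verifies (R) under the hypotheses of [1], and for all the models with smooth data. The symbols $f,f_v,f_w,g_v,g_w$ without arguments are evaluated at $(v,w)$. These functions are bounded.

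### Measurements

Let $\Sigma\subset\partial D$ be closed, and let $h$ be a bounded weight supported in $\Sigma\times[0,T]$. The measurement is

$$
\mathcal L=\int_0^T\!\!\int_{\partial D}h\,(u_\omega-u).
$$

An ECG lead corresponds to $\Sigma\subset\partial\Omega_e$.

A *test state* for $h$ is a function Φ on $D\times(0,T)$, with Φ and ∇Φ bounded and $[\Phi]\in W^{1,1}(0,T;L^2)$, that solves

$$
\begin{aligned}
&-(\partial_t[\Phi],[\varphi])+a_0(\Phi,\varphi)+(\gamma,[\varphi])=\int_{\partial D}h\varphi\qquad\forall\varphi\in H^1(D),\\
&\gamma=f_v[\Phi]+g_v\Psi,\qquad \partial_t\Psi=f_w[\Phi]+g_w\Psi,\qquad [\Phi](T)=\Psi(T)=0.
\end{aligned}\tag{2.2}
$$

It is *regular* if $\Phi\in W^{1,1}(0,T;\mathcal C^2)$. Every adjoint state in (1.1) is a test state, with $h=K_0\nabla\Phi\cdot\nu$.

For the second-order term we require that the electrodes do not sit on nearly insulating tissue:

$$
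K\ge\kappa_0\,\mathrm{Id}\ \text{ within distance $r_0$ of }\Sigma,\quad\text{for fixed }\kappa_0,r_0>0.\tag{H}
$$

This is automatic at bounded contrast, and for electrodes on the surface of a torso.

### The expansion

Let $s=3/2$ if $d=3$. If $d=2$, fix any $s\in(1,2)$. Define the correctors $\xi_j\in H^1(D)$, $1\le j\le d$, by

$$
\langle\xi_j,\varphi\rangle=\int Be_j\cdot\nabla\varphi\qquad\forall\varphi\in H^1(D),
$$

and put

$$
Me_j=B(e_j+\nabla\xi_j),\qquad q_j=K\nabla\xi_j-Be_j,
$$

$$
E=|\omega|+\sum_j\|\xi_j\|_K^2,\qquad \rho=\|\kappa^{-1}\|_{L^s(\omega^*)}^{1/2}.
$$

These objects do not depend on time, the kinetics, the data or the measurement.

Let $X$ and $Y$ be $\nabla u|_{\Omega^*}$ and $\nabla\Phi|_{\Omega^*}$. If there is a torso, extend them to $D$ by a fixed bounded linear extension operator on $W^{1,\infty}$; for $Y$ this is needed only when Φ is regular. Set

$$
\begin{aligned}
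S(X,Y)&=\int Y_l\,(\xi_lq_j-\xi_jq_l)\cdot\nabla X_j,\\
\mathcal T_1&=\int_0^T\Big(\int_{\omega^*}M\nabla u\cdot\nabla\Phi+\int_\omega f[\Phi]\Big)dt,\\
\mathcal T_2&=\int_0^T\Big(S(X,Y)+\int_\omega\big(f\,[\xi\cdot Y]+\gamma\,[\xi\cdot X]\big)\Big)dt.
\end{aligned}
$$

Constants $C$ may depend on the healthy problem, $\Lambda$, $s$, the test state and, where they are assumed, $\kappa_0$ and $r_0$. They are otherwise independent of $\omega$, $K$ and $\kappa$.

**Theorem 1.** Assume (R) and $\rho\le1$. Every weak solution $u_\omega$ has the following properties.

(a) The corrector estimate holds:

$$
\sup_t\|v_\omega-v\|_2^2+\int_0^T\|u_\omega-u-\xi\cdot X\|_K^2\,dt\le C\rho^2E.
$$

(b) For every regular test state, $|\mathcal T_1|\le CE$, $|\mathcal T_2|\le C\rho E$, and

$$
|\mathcal L-\mathcal T_1|\le C\rho E.
$$

(c) For every regular test state, if (H) holds, then

$$
|\mathcal L-\mathcal T_1-\mathcal T_2|\le C\rho^2E.
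$$

**Corollary 2 (bounded contrast).** Assume (R) and $K\ge\kappa_0\mathrm{Id}$. The following bounds hold uniformly over all measurable $\omega\subset\Omega$ of sufficiently small measure. Here $\beta>0$ is arbitrary.

| Error | Test state | $d=3$ | $d=2$ |
|---|---|---|---|
| $\mathcal L-\mathcal T_1$ | any | $O(\lvert\omega\rvert^{4/3})$ | $O(\lvert\omega\rvert^{3/2-\beta})$ |
| $\mathcal L-\mathcal T_1$ | regular | $O(\lvert\omega\rvert^{4/3})$ | $O(\lvert\omega\rvert^{3/2})$ |
| $\mathcal L-\mathcal T_1-\mathcal T_2$ | regular | $O(\lvert\omega\rvert^{5/3})$ | $O(\lvert\omega\rvert^{2-\beta})$ |

**Corollary 3 (limit form).** Assume (R), and let $w_0$ be continuous on $\overline\Omega$. Every sequence of ischemias with $\rho_n\to0$ has a subsequence, a symmetric matrix-valued measure $\mathbf m$ on $\overline{\Omega^*}$, and a measure $\mu'\ge0$ on $\overline\Omega$, such that

$$
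\mathcal L_n=E_n\int_0^T\Big(\int\partial_ju\,\partial_l\Phi\,d\mathbf m_{jl}+\int f[\Phi]\,d\mu'\Big)dt+o(E_n)\tag{2.3}
$$

for all regular test states. If $B_n\ge0$ and $\operatorname{tr}B_n\ge c>0$ on $\omega_n^*$, then $\mathbf m\ge0$ and $\mathbf m\ne0$.

In the monodomain case, (1.1) holds along a subsequence for all $C^1$ test states, for arbitrary measurable $\omega_n\subset\Omega$ with $0<|\omega_n|\to0$ and any symmetric positive definite $K_1\in C(\overline\Omega)$. The measure μ now lives on $\overline\Omega$.

**Theorem 4 (sharpness).** Consider the monodomain model on a smooth domain, with $K_0=\mathrm{Id}$, $I=0$, and constant initial data satisfying $f(v_0,w_0)\ne0$. In each statement below there are a smooth weight $h$ with a regular test state, a point $z\in\Omega$ and a constant $c\ne0$ for which the statement holds with $\omega=\{|x-z|<\varepsilon\}$.

(a) For $d=2,3$, there are conductivities of uniformly bounded contrast such that

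$$
\mathcal L-\mathcal T_1=(c+o(1))\,\varepsilon^{d+1}.
$$

(b) For $d=3$ and $K=k\,\mathrm{Id}$, $\kappa=k$ on ω, we have $E\asymp\varepsilon^3$, $\rho^2\asymp\varepsilon^2/k$ and $\mathcal T_2=O(\varepsilon^4)$, uniformly in $k\in(0,1]$. Moreover,

$$
\mathcal L-\mathcal T_1-\mathcal T_2=(c+o(1))\,\frac{\varepsilon^5}{k}\qquad\text{as } k+\frac{\varepsilon^2}{k}\to0.
$$

Part (a) shows that the exponent $1+1/d$ is optimal. Part (b) shows that the error $\rho^2E$ is attained. With $k$ small and fixed, it shows that $5/3$ is optimal even under the hypotheses of [1]. I do not claim optimality for the entries of the table that contain β.

Now take $k=\varepsilon^2/\tau$ in (b), with τ small and fixed. Then $|\mathcal L-\mathcal T_1|\ge c'E$ for small ε, with $c'>0$. Since $\nabla u=0$, no choice of polarization tensor removes this discrepancy. Yet $\|\kappa^{-1}\|_{L^r(\omega)}\to0$ for every $r<3/2$. So the exponent $s=3/2$ cannot be lowered. In particular, the $L^1$ smallness condition of [5] does not give an error $o(E)$ in the evolution problem.

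**Proposition 5 (the hypotheses are met).**

(a) Every ischemia admits a weak solution.

(b) Under the hypotheses of [1], (R) holds.

(c) Suppose the boundaries are smooth and $K_0$ is smooth on the closure of each piece. Suppose also that $f(0,0)=g(0,0)=0$, $v_0=w_0=0$, and $I$ is smooth and vanishes near $t=0$. Then in every model the healthy solution is smooth on the closure of each piece times $[0,T]$.

(d) Suppose the boundaries, $K_0$ and the healthy solution are smooth in this sense. Let $h$ be smooth and vanish near $t=T$, with $\int_{\partial D}h(t)=0$ in the bidomain case. Then $h$ has a piecewise smooth, hence regular, test state.

## 3. Static estimates

In Sections 3–5 we assume $\rho\le1$ and write

$$
\sigma=\rho E^{1/2},\qquad p=\frac{2s}{s+1}\in(1,2).
$$

The choice of $s$ gives $W^{1,p}\subset L^2$ and $H^1\subset L^{p'}$.

We use the following known estimate for the healthy coefficients. If $1<r<2$, $F\in L^2$, $\varphi\in H^1(D)$, and $\langle\varphi,\psi\rangle_0=\int F\cdot\nabla\psi$ for all $\psi\in H^1(D)$, then

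$$
\|\varphi\|_{W^{1,r}}\le C_r\|F\|_r.\tag{3.1}
$$

This is classical for continuous coefficients. Coefficients that jump across an interior $C^1$ interface are covered by [10, Theorem 2.6].

Hölder's inequality gives

$$
\|F\|_{L^p(\omega^*)}\le\rho\,\|\kappa^{1/2}F\|_{L^2(\omega^*)}.\tag{3.2}
$$

Hence $\|\nabla\varphi\|_p\le Ca(\varphi,\varphi)^{1/2}$. In the bidomain case, the Sobolev–Poincaré inequality on $\Omega_e$ and the identity $\varphi^i=[\varphi]+\varphi^e$ then give

$$
\|\varphi\|_K^2\le C\big(a(\varphi,\varphi)+\|[\varphi]\|_2^2\big)\qquad(\varphi\in V).\tag{3.3}
$$

In the monodomain case (3.3) is trivial.

**Lemma 6.** For all $\varphi\in H^1(D)$,

$$
\|\xi_j\|_2+\|q_j\|_p\le C\sigma,\qquad\|q_j\|_2\le CE^{1/2},\tag{3.4}
$$

$$
\int|q_j||\varphi|+\int_{\omega^*}|\varphi|\le C\sigma\|\varphi\|_K.\tag{3.5}
$$

*Proof.* The corrector equation can be written as

$$
\langle\xi_j,\psi\rangle_0=\int B(e_j+\nabla\xi_j)\cdot\nabla\psi.
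$$

By (3.1) and (3.2), $\|\xi_j\|_{W^{1,p}}\le C\sigma$. Also $\|\chi_{\omega^*}\|_p\le C\sigma$ by (3.2), and $|K\nabla\xi_j|^2\le\Lambda K\nabla\xi_j\cdot\nabla\xi_j$. This proves (3.4).

For (3.5), write $\varphi=\varphi_0+\varphi_1$, where $\langle\varphi_0,\psi\rangle_0=\langle\varphi,\psi\rangle$ for all ψ. Then $\|\varphi_0\|_{H^1}\le C\|\varphi\|_K$. Moreover $\langle\varphi_1,\psi\rangle_0=\int B\nabla\varphi\cdot\nabla\psi$, so (3.1) and (3.2) give $\|\varphi_1\|_2\le C\rho\|\varphi\|_K$. Therefore

$$
\int|F||\varphi|\le C\big(\|F\|_p+\rho\|F\|_2\big)\|\varphi\|_K.
$$

Take $F=q_j$ and $F=\chi_{\omega^*}$. ∎

For a Lipschitz vector field $X$ on $D$, define $ZX$ and $RX$ by

$$
\langle ZX,\varphi\rangle=\int BX\cdot\nabla\varphi\quad\forall\varphi\in H^1(D),\qquad RX=ZX-\xi\cdot X.
$$

Testing with locally constant functions shows that $ZX\in V$.

**Lemma 7.** For Lipschitz fields $X,Y$ and a Lipschitz scalar ϕ,

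$$
\langle RX,\varphi\rangle=\int\varphi\,q_j\cdot\nabla X_j-\int\xi_jK\nabla X_j\cdot\nabla\varphi,\tag{3.6}
$$

$$
\|RX\|_K+\|ZX\|_2\le C\sigma\|X\|_{W^{1,\infty}},\qquad\|ZX\|_K\le CE^{1/2}\|X\|_{W^{1,\infty}},\tag{3.7}
$$

$$
\int B(X+\nabla ZX)\cdot Y=\int MX\cdot Y+S(X,Y)+O\big(\sigma^2\|X\|_{W^{1,\infty}}\|Y\|_{W^{1,\infty}}\big),\tag{3.8}
$$

$$
\int\phi\,Me_j\cdot e_l=\int\phi\,\widehat M_{jl}+O(\rho E\|\nabla\phi\|_\infty).\tag{3.9}
$$

Here $\widehat M_{jl}=B_{jl}+K\nabla\xi_j\cdot\nabla\xi_l+\xi_j\xi_l$ is symmetric, and $\|\widehat M\|_1\le CE$.

*Proof.* The corrector equation says that

$$
\int q_j\cdot\nabla\psi=-(\xi_j,\psi).\tag{3.10}
$$

By the definitions,

$$
\langle RX,\varphi\rangle=-\int X_jq_j\cdot\nabla\varphi-(\xi_jX_j,\varphi)-\int\xi_jK\nabla X_j\cdot\nabla\varphi.
$$

Applying (3.10) with $\psi=X_j\varphi$ gives (3.6). Lemma 6 then gives (3.7).

The left side of (3.8) equals

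$$
\int MX\cdot Y+\int\xi_jY_l\,Be_l\cdot\nabla X_j+\langle RX,\xi\cdot Y\rangle+\langle RX,RY\rangle.
$$

The last term is $O(\sigma^2)$. By (3.6) and (3.4), the third term is

$$
\int\xi_lY_l\,q_j\cdot\nabla X_j-\int\xi_jY_l\,K\nabla\xi_l\cdot\nabla X_j+O(\sigma^2).
$$

Since $Be_l-K\nabla\xi_l=-q_l$, we obtain (3.8).

Finally, (3.10) for $q_l$ with $\psi=\phi\xi_j$ gives

$$
\int\phi\,Me_j\cdot e_l=\int\phi\widehat M_{jl}+\int\xi_jq_l\cdot\nabla\phi.
$$

Together with (3.4), this proves (3.9). ∎

From now on $X,Y$ are the fields of Section 2, and we put

$$
\zeta=ZX,\qquad \eta=ZY,
$$

the latter only for regular Φ. Because $Z$ is linear and independent of time, (R) and (3.7) give

$$
\|\zeta\|_{W^{1,1}(0,T;L^2)}\le C\sigma,\qquad \|\eta\|_{W^{1,1}(0,T;L^2)}\le C\sigma.\tag{3.11}
$$

**Lemma 8.** For almost every $t$ we have $\|\zeta\|_\infty\le C$, and hence $\|\zeta\|_4^4\le C\sigma^2$. Under (H), the same holds for η.

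*Proof.* We treat η. The proof for ζ is the case $h=0$, with $u$ in place of Φ.

By (2.2), $\langle\Phi,\varphi\rangle_0=(F,\varphi)+\int_\Sigma h\varphi$ for some $F\in L^2(D)$. On each piece $F=\Phi-\operatorname{div}(K_0\nabla\Phi)$, so $\|F\|_\infty\le C$. By the definition of $Z$,

$$
\langle\Phi+\eta,\varphi\rangle=\langle\Phi,\varphi\rangle_0=(F,\varphi)+\int_\Sigma h\varphi.
$$

For $\tau\ge\|F\|_\infty$, test with $\varphi_\tau=(\Phi+\eta-\tau)^+$. This gives

$$
\|\varphi_\tau\|_K^2\le\int_\Sigma h\varphi_\tau.\tag{3.12}
$$

If $h=0$, then $\varphi_\tau=0$.

Otherwise, let $\mathsf a(\tau)$ be the surface measure of $\Sigma\cap\{\Phi+\eta>\tau\}$. By (H), a cutoff and the trace theorem, $\|\varphi\|_{L^4(\Sigma)}\le C\|\varphi\|_K$. So (3.12) gives $\|\varphi_\tau\|_{L^4(\Sigma)}\le C\mathsf a(\tau)^{3/4}$, and therefore

$$
\mathsf a(\tau')\le C(\tau'-\tau)^{-4}\mathsf a(\tau)^3\qquad(\tau'>\tau).
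$$

Stampacchia's iteration lemma [15, Lemma II.B.1] yields a level $\tau\le C$ with $\mathsf a(\tau)=0$. Then (3.12) gives $\varphi_\tau=0$. The lower bound is symmetric. ∎

## 4. Nonlinear stability

Let $v$ be any bounded function, with associated gating variable $w$. For $y\in L^4(\Omega'\times(0,T))$, put $G=\mathcal F(v+y)-\mathcal F(v)$. The gating variable changes by $W_1+W_2$, where

$$
W_1=-\int_0^te^{-\lambda(t-t')}g_v\,y\,dt',\qquad W_2=-\tfrac12\pi_2''\int_0^te^{-\lambda(t-t')}y^2\,dt'.
$$

Thus $G=f_vy+f_wW_1+N$, with

$$
N=Ay^3+(3Av+\tfrac12\pi_1'')y^2+f_wW_2+c_1y(W_1+W_2).
$$

Let $m(x,t)=\|y(x,\cdot)\|_{L^2(0,t)}$ and $J=\int_0^t(y^2+y^4)\,dt'$. Then $|W_1|\le Cm$, $|W_2|\le Cm^2$ and $m^2+m^4\le CJ$. Consequently

$$
|G-Ay^3|\le C(|y|+m+y^2+m^2+|y|m^2),\qquad |G|\le C(|y|+m+|y|^3+m^3).
$$

By Young's inequality, the first bound gives $Gy\ge\frac A2y^4-C(y^2+J)$. The second then gives, for every real ψ,

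$$
G\,(y-\psi)\ge\tfrac A4y^4-C(y^2+J+\psi^2+\psi^4).\tag{4.1}
$$

Likewise, with norms taken over $\Omega'\times(0,T)$,

$$
\|N\|_1\le C(\|y\|_2^2+\|y\|_4^4),\qquad\|G\psi\|_1\le C(\|y\|_2\|\psi\|_2+\|y\|_4^3\|\psi\|_4).\tag{4.2}
$$

Now let $v$ be the healthy solution, and put $U=u_\omega-u$ and $y=[U]$. Then $y(0)=0$ and

$$
\frac d{dt}(y,[\varphi])+a(U,\varphi)+\int_{\Omega'}G[\varphi]=\langle\zeta,\varphi\rangle+\int_\omega f[\varphi].\tag{4.3}
$$

We have $y\in L^2(0,T;H^1)\cap L^4(\Omega'\times(0,T))$, and $\partial_ty$ lies in the dual of this space. Mollification in time therefore justifies testing (4.3) with $U$, with a test state, or with any element of $W^{1,1}(0,T;H^1(D))$.

**Lemma 9.** Let $\delta>0$, and let $\tilde\zeta\in W^{1,1}(0,T;V)$ satisfy

$$
\|[\tilde\zeta]\|_{W^{1,1}(0,T;L^2)}\le\delta,\qquad\int_0^T\!\!\int_{\Omega'}[\tilde\zeta]^4\le\delta^2.
$$

Suppose also that, for almost every $t$ and all $\varphi\in V$,

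$$
\Big|\langle\zeta,\varphi\rangle+\int_\omega f[\varphi]-a(\tilde\zeta,\varphi)\Big|\le\delta\|\varphi\|_K.
$$

Then

$$
\sup_t\|y\|_2^2+\int_0^T\|U-\tilde\zeta\|_K^2+\int_0^T\!\!\int_{\Omega'}y^4\le C\delta^2.
$$

*Proof.* Test (4.3) with $\theta=U-\tilde\zeta$:

$$
\frac12\frac d{dt}\|[\theta]\|_2^2+a(\theta,\theta)+\int_{\Omega'}G\,(y-[\tilde\zeta])\le\delta\|\theta\|_K+\|\partial_t[\tilde\zeta]\|_2\|[\theta]\|_2.
$$

Put

$$
\Theta(t)=\|[\theta](t)\|_2^2+\int_0^ta(\theta,\theta)+\int_0^t\!\!\int_{\Omega'}y^4.
$$

Since $\sup_t\|[\tilde\zeta]\|_2\le C\delta$, we have

$$
\Theta(0)\le C\delta^2,\qquad\|y\|_2^2\le2\Theta+C\delta^2,\qquad\int_{\Omega'}J\le\Theta(t)+2\int_0^t\Theta+C\delta^2.
$$

Apply (4.1) to the nonlinear term. Absorb $\delta\|\theta\|_K$ using (3.3) and Young's inequality, and use $\|[\theta]\|_2\le\delta+\delta^{-1}\Theta$ in the last term. Integration gives

$$
\Theta(t)\le C\delta^2+C\int_0^t\big(1+\delta^{-1}\|\partial_t[\tilde\zeta]\|_2\big)\Theta\,dt'.
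$$

The factor in parentheses has integral at most $T+1$. Gronwall's lemma and (3.3) finish the proof. ∎

## 5. Proofs of the expansions

### Proof of Theorem 1

**(a)** Apply Lemma 9 with $\tilde\zeta=\zeta$. The residual is $(\zeta,\varphi)+\int_\omega f[\varphi]$. By (3.5), (3.11) and Lemma 8 we may take $\delta=C\sigma$. With $\theta=U-\zeta$ we obtain

$$
\sup_t\|y\|_2^2+\int_0^T\big(\|\theta\|_K^2+\|U\|_2^2\big)+\int_0^T\!\!\int_{\Omega'}y^4\le C\sigma^2.\tag{5.1}
$$

Since $U-\xi\cdot X=\theta+RX$, part (a) follows from (3.7).

**An exact identity.** Let Φ be any test state. We have $\partial_tW_1+g_wW_1+g_vy=0$ and $W_1(0)=\Psi(T)=0$. Integration by parts in time gives, for almost every $x\in\Omega'$,

$$
\int_0^T(f_vy+f_wW_1)[\Phi]\,dt=\int_0^T\gamma y\,dt.
$$

Test (2.2) with $U$, test (4.3) with Φ, and subtract. The result is

$$
\mathcal L=\int_0^T\Big(\int B\nabla u_\omega\cdot\nabla\Phi+\int_\omega(f[\Phi]+\gamma y)-\int_{\Omega'}N[\Phi]\Big)dt.\tag{5.2}
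$$

By (4.2) and (5.1), the term containing $N$ is $O(\sigma^2)$. By (3.5) and part (a),

$$
\int_0^T\!\!\int_\omega\gamma y=\int_0^T\!\!\int_\omega\gamma[\xi\cdot X]+O(\sigma^2).\tag{5.3}
$$

By (3.4), this quantity is $O(\rho E)$.

**(b)** Let Φ be regular. On $\omega^*$ we have $\nabla u_\omega=X+\nabla\zeta+\nabla\theta$. Also $\int B\nabla\theta\cdot Y=\langle\theta,\eta\rangle$. So (3.8), (5.2) and (5.3) give

$$
\mathcal L=\mathcal T_1+\int_0^T\Big(S(X,Y)+\int_\omega\gamma[\xi\cdot X]+\langle\theta,\eta\rangle\Big)dt+O(\sigma^2).\tag{5.4}
$$

By (3.4), each term of $\mathcal T_2$ is $O(\sigma E^{1/2})=O(\rho E)$. By (3.7) and (5.1), so is $\int_0^T\langle\theta,\eta\rangle$. Finally, (3.9) with $\phi=X_jY_l$ gives $|\mathcal T_1|\le CE$.

**(c)** Test (4.3) with η and use $a(U,\eta)=\langle U,\eta\rangle-(U,\eta)$. This gives

$$
\int_0^T\langle\theta,\eta\rangle=\int_0^T\!\!\int_\omega f[\eta]+\mathcal R,\tag{5.5}
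$$

where

$$
\mathcal R=\int_0^T\Big((U,\eta)+(y,\partial_t[\eta])-\int_{\Omega'}G[\eta]\Big)dt-(y(T),[\eta](T)).
$$

By (4.2), (5.1) and Lemma 8, the term containing $G$ is at most $C(\sigma^2+\sigma^{3/2}\sigma^{1/2})$. The other terms of $\mathcal R$ are $O(\sigma^2)$ by (3.11) and (5.1). By (3.5) and (3.7),

$$
\int_\omega f[\eta]=\int_\omega f[\xi\cdot Y]+O(\sigma^2).
$$

Substitution in (5.4) proves (c). ∎

### Proof of Corollary 2

We may assume $\kappa_0\le1$ and take $\kappa=\kappa_0$. Testing the corrector equation with $\xi_j$ gives $E\le C|\omega|$. Also $\rho\le C|\omega|^{1/(2s)}$. The third row is therefore Theorem 1(c), with $s$ close to 1 when $d=2$.

For the first row, Theorem 1(a) and (3.4) show that

$$
B\nabla u_\omega-M\nabla u=B\big(\nabla(U-\xi\cdot X)+\xi_j\nabla X_j\big)
$$

has norm at most $C\sigma$ in $L^2(\omega^*\times(0,T))$. Its $L^1$ norm is therefore at most $C\rho E$. Insert this in (5.2) and use (5.3). This step needs only the boundedness of Φ, ∇Φ and γ.

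It remains to prove the second row for $d=2$. For $1<r<2$, the proof of Lemma 6 with exponent $r$ gives

$$
\|\xi_j\|_{W^{1,r}}+\|q_j\|_r\le C_r|\omega|^{1/r}.
$$

Since $W^{1,6/5}\subset L^3$ in the plane,

$$
|\mathcal T_2|\le C\|\xi\|_3\big(\|q\|_{3/2}+|\omega|^{2/3}\big)\le C|\omega|^{5/6+2/3}=C|\omega|^{3/2}.
$$

Now use the third row. ∎

### Proof of Corollary 3

Choose a subsequence along which $\widehat M_n/E_n$ and $\chi_{\omega_n}/E_n$ converge weakly as measures, to $\mathbf m$ and $\mu'$. By (3.9), $M_n/E_n\to\mathbf m$ against Lipschitz functions. Hence $\mathbf m$ is supported in $\overline{\Omega^*}$. Theorem 1(b) and dominated convergence in $t$ give (2.3). Under the sign assumptions, $\widehat M_n\ge0$ and $\int\operatorname{tr}\widehat M_n\ge\min(c,1)E_n$, so $\mathbf m\ge0$ and $\mathbf m\ne0$.

For the last assertion, pass to a subsequence with $\chi_{\omega_n}/|\omega_n|\rightharpoonup\mu$. For continuous ϕ,

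$$
\Big|\frac1{|\omega_n|}\int_{\omega_n}\phi\,(e_j+\nabla\xi_j^n)\Big|\le C\Big(\frac1{|\omega_n|}\int_{\omega_n}\phi^2\Big)^{1/2}.
$$

So along a further subsequence these vector measures converge to $\mathcal M^{\mathsf T}e_j\,\mu$, with $\mathcal M\in L^2(\mu)$. Hence $M_n/|\omega_n|\rightharpoonup(K_0-K_1)\mathcal M^{\mathsf T}\mu$. This limit is symmetric by (3.9), so it equals $\mathcal M(K_0-K_1)\mu$. The first row of Corollary 2 gives (1.1). ∎

## 6. Proof of Theorem 4

The healthy solution depends only on $t$. Thus $X=0$, $\zeta=0$, and $f=f(t)$ is smooth and not identically zero. We use weights $h=h(t)$ that vanish near $T$. Their test states are smooth by Proposition 5(d), whose proof is independent of this section. Condition (H) holds for small ε. Moreover,

$$
\mathcal T_2=\int_\omega\xi\cdot\nabla\Gamma,\qquad\text{where }\ \Gamma(x)=\int_0^Tf(t)\Phi(x,t)\,dt.
$$

### Part (a)

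Choose $h$ with $\int_0^Tfh\ne0$. Then $\partial_\nu\Gamma\ne0$, so $\partial_l\Gamma(z)\ne0$ for some $z\in\Omega$ and some $l$.

We use the standard change-of-variables construction. Take $\phi\in C_c^\infty(\{|x|<1\})$ with $\int\phi\ne0$ and $\|\nabla\phi\|_\infty\le\frac12$. Put

$$
\hat\xi=\varepsilon\,\phi\Big(\frac{x-z}\varepsilon\Big)e_l,\qquad P=\mathrm{Id}+D\hat\xi,\qquad K=(\det P)\,P^{-1}P^{-\mathsf T},
$$

where $D\hat\xi$ is the Jacobian matrix. The contrast is bounded independently of ε.

By Piola's identity, $K(e_j+\nabla\hat\xi_j)=(\det P)P^{-1}e_j$ is divergence free. It equals $e_j$ outside ω. Hence $a(\hat\xi_j,\varphi)=\int Be_j\cdot\nabla\varphi$, and so

$$
\|\xi_j-\hat\xi_j\|_K\le\|\hat\xi_j\|_2\le C\varepsilon^{1+d/2}.
$$

By (3.5), $\int_\omega|\xi-\hat\xi|\le C\rho\,\varepsilon^{d+1}$. It follows that

$$
\mathcal T_2=\varepsilon^{d+1}\Big(\partial_l\Gamma(z)\int\phi+o(1)\Big).
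$$

Since $\rho^2E\le C\varepsilon^{d+d/s}=o(\varepsilon^{d+1})$, Theorem 1(c) proves (a).

### Part (b)

**Step 1: choice of $h$ and $z$.** Choose a smooth $\phi(t)$ that vanishes near $T$ and satisfies $\int_0^Tf\phi'\ne0$. Solve $\psi'=f_w\phi+g_w\psi$ with $\psi(T)=0$, and put

$$
h=|\partial\Omega|^{-1}(-\phi'+f_v\phi+g_v\psi).
$$

Integrating (2.2) over Ω and using uniqueness for linear ODEs gives $\int_\Omega\Phi=\phi$. Hence there is $z\in\Omega$ with

$$
c:=\frac{4\pi}{45}\int_0^Tf(t)\,\partial_t\Phi(z,t)\,dt\ne0.
$$

Translate so that $z=0$.

**Step 2: the correctors.** The whole-space corrector for the ball is

$$
\hat\xi_j=\frac{1-k}{2+k}\,x_j\min\Big(1,\frac{\varepsilon^3}{|x|^3}\Big).
$$

It satisfies $\|\hat\xi_j\|_2\le C\varepsilon^{5/2}$ and $\|\nabla\hat\xi_j\|_2\le C\varepsilon^{3/2}$. Also

$$
\langle\xi_j-\hat\xi_j,\varphi\rangle=-(\hat\xi_j,\varphi)-\int_{\partial\Omega}\partial_\nu\hat\xi_j\,\varphi=O(\varepsilon^{5/2})\|\varphi\|_K.
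$$

Thus $E\asymp\varepsilon^3$, $\|\xi\|_2\le C\varepsilon^{5/2}$ and $\mathcal T_2=O(\varepsilon^4)$. Clearly $\rho^2\asymp\varepsilon^2/k$, so $\sigma^2\asymp\varepsilon^5/k$.

**Step 3: the potential inside the ball.** Let $b=(\varepsilon^2-|x|^2)^+/(6k)$. Direct computation gives

$$
\int b=\frac{4\pi\varepsilon^5}{45k},\qquad\|b\|_2\le C\rho\sigma,\qquad\|k\nabla b\|_2\le C\sqrt k\,\sigma,
$$

$$
\int_\omega\varphi-a(b,\varphi)=\frac\varepsilon3\int_{\partial\omega}\varphi.
$$

The restriction $\varphi|_{\Omega'}$ has an extension $\tilde\varphi$ with $\|\tilde\varphi\|_{H^1(\Omega)}\le C\|\varphi\|_K$. To construct it, subtract the mean over $\{\varepsilon<|x|<2\varepsilon\}$, apply a rescaled fixed extension operator, and add the mean back. The divergence theorem and $H^1\subset L^6$ give

$$
\Big|\int_\omega\varphi-a(b,\varphi)\Big|=\Big|\int_\omega\big(\tilde\varphi+\tfrac13x\cdot\nabla\tilde\varphi\big)\Big|\le C\varepsilon^{5/2}\|\varphi\|_K\le C\sqrt k\,\sigma\|\varphi\|_K.\tag{6.1}
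$$

Since $b=0$ on $\Omega'$, Lemma 9 applies with $\tilde\zeta=f(t)b$ and $\delta=C(\sqrt k+\rho)\sigma=o(\sigma)$. It gives

$$
\sup_t\|y\|_2^2+\int_0^T\|y-fb\|_K^2+\int_0^T\!\!\int_{\Omega'}y^4=o(\sigma^2).\tag{6.2}
$$

**Step 4: the remainder.** Here $\theta=U=y$. Identities (5.2) and (5.5) give exactly

$$
\mathcal L-\mathcal T_1-\mathcal T_2=\int_0^T\!\!\int_\omega(f\,RY+\gamma y)+\mathcal R-\int_0^T\!\!\int_{\Omega'}N\Phi.
$$

The last two terms are $o(\sigma^2)$ by (6.2), (4.2), (3.11) and Lemma 8. By (3.5) and (6.2),

$$
\int_0^T\!\!\int_\omega\gamma y=\int_0^T\!\!\int\gamma fb+o(\sigma^2).
$$

By (6.1), the bound on $\|b\|_2$, (3.7) and (3.6), we have, uniformly in $t$,

$$
\int_\omega RY=\langle RY,b\rangle+o(\sigma^2)=\int b\,q_j\cdot\nabla Y_j-k\int\xi_j\nabla Y_j\cdot\nabla b+o(\sigma^2).
$$

The second integral, with its factor $k$, is $O(\sqrt k\,\sigma^2)$. On ω we have $q_j=-e_j+k(e_j+\nabla\xi_j)$, and the last summand has $L^2(\omega)$ norm at most $C\sqrt{kE}$. Therefore

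$$
\int_\omega RY=-\int b\,\Delta\Phi+o(\sigma^2).
$$

Finally, $\gamma-\Delta\Phi=\partial_t\Phi$ by (2.2). Hence

$$
\mathcal L-\mathcal T_1-\mathcal T_2=\int_0^T\!\!\int fb\,\partial_t\Phi+o(\sigma^2)=(c+o(1))\frac{\varepsilon^5}k.\qquad∎
$$

## 7. Proof of Proposition 5

We use the standard reduction to a single operator [12, 13]. For $v\in H^1(\Omega)$, let $\mathcal Sv$ minimize $a(\varphi,\varphi)$ over all $\varphi\in V$ with $[\varphi]=v$. Put $\mathfrak a(v,v')=a(\mathcal Sv,\mathcal Sv')$. For fixed $K$ we have $\mathfrak a(v,v)\asymp\|\nabla v\|_2^2$, and

$$
a(\mathcal Sv,\psi)=\mathfrak a(v,[\psi])\qquad\forall\psi\in H^1(D).
$$

Let $\mathcal A\ge0$ be the self-adjoint operator on $L^2(\Omega)$ associated with $\mathfrak a$. Then (2.1) is equivalent to

$$
\partial_tv_\omega+\mathcal Av_\omega+\chi_{\Omega'}\mathcal F(v_\omega)=I,\qquad u_\omega=\mathcal Sv_\omega.
$$

**(a)** Take Galerkin approximations $v_n$ in the eigenbasis of the Neumann Laplacian. Inequality (4.1), with background $0$ and $\psi=0$, and Gronwall's lemma bound them in

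$$
L^\infty(0,T;L^2)\cap L^2(0,T;H^1)\cap L^4(\Omega'\times(0,T)).
$$

Hence $\chi_{\Omega'}\mathcal F(v_n)$ is bounded in $L^{4/3}$, and $\partial_tv_n$ is bounded in $L^{4/3}(0,T;(H^1)^*)$. By the Aubin–Lions lemma, a subsequence converges in $L^2(\Omega\times(0,T))$. The gating variables then converge in $L^1$, by their explicit formula. Along a further subsequence the nonlinear terms converge almost everywhere, and hence weakly in $L^{4/3}$. The limit solves (2.1). It is continuous in $L^2$ by the duality noted after (4.3).

**(b)** The hypotheses of [1] include $\partial\Omega\in C^{2+\alpha}$, $K_0\in C^2$, $I=0$, and a compatible initial datum in $C^{2+\alpha}$. By [1, Theorem 1], $u\in C^{2+\alpha,1+\alpha/2}$ and $w\in C^{\alpha,1+\alpha/2}$ on $\overline\Omega\times[0,T]$. So $\partial_tu(0)$ and $\partial_t\mathcal F(u)(t)$ are bounded in $C^\alpha(\overline\Omega)$. Differentiating Duhamel's formula gives

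$$
\partial_tu(t)=e^{-t\mathcal A}\partial_tu(0)-\int_0^te^{-(t-t')\mathcal A}\,\partial_t\mathcal F(u)(t')\,dt'.
$$

The Schauder smoothing estimate for the conormal problem [14, §§2.2, 3.1.5] states that

$$
\|e^{-t\mathcal A}\|_{C^\alpha\to C^{2+\alpha/2}}\le Ct^{-1+\alpha/4}\qquad(0<t\le T).
$$

This bound is integrable in $t$, so (R) holds.

**(c)** *Elliptic regularity.* For $v$ in the domain of $\mathcal A$, we have $a_0(\mathcal Sv,\psi)=(\mathcal Av,[\psi])$. On each component of $D$ this is a scalar Neumann or transmission problem. By [16, Theorems 4.18 and 4.20],

$$
\mathcal Av\in H^n(\Omega)\ \Longrightarrow\ \mathcal Sv\in H^{n+2}\text{ on each piece},\tag{7.1}
$$

with the corresponding estimate. Agmon's inequality and the spectral theorem then give $\|e^{-t\mathcal A}\|_{L^2\to L^\infty}\le Ct^{-3/4}$ for $0<t\le T$.

*Boundedness.* By the bounds in (a), $v_n$ is bounded in $L^4$ and $w_n$ is bounded in $H^1(0,T;L^2)$. Let $\mathcal H(v,w)=\int_0^vf(r,w)\,dr$. Then

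$$
\mathcal H\ge\tfrac A8v^4-C(1+w^2),\qquad|\mathcal H_w|\le C(1+v^2).
$$

Testing the Galerkin equation with $\partial_tv_n$ gives

$$
\|\partial_tv_n\|_2^2+\frac d{dt}\Big(\tfrac12\mathfrak a(v_n,v_n)+\int_\Omega\mathcal H\Big)=(I,\partial_tv_n)+\int_\Omega\mathcal H_w\,\partial_tw_n.
$$

The last term is bounded in $L^1(0,T)$. Thus $v\in L^\infty(0,T;L^6)$ and $w\in L^\infty(0,T;L^3)$, so $\mathcal F(v)\in L^\infty(0,T;L^2)$. Duhamel's formula shows that $v$ is bounded, and hence so is $w$. The Galerkin solutions vanish until the stimulus starts, so $v$ and $w$ vanish near $t=0$.

*Time derivatives.* Suppose $\partial_t^jv$ is bounded for $j\le n$. Then $\partial_t^jw$ is bounded for $j\le n+1$. By Duhamel's formula, the time difference quotients $Q$ of $\partial_t^nv$ satisfy

$$
\|Q(t)\|_\infty\le C\int_0^t(t-t')^{-3/4}\big(1+\|Q(t')\|_\infty\big)dt',
$$

uniformly for small steps. The singular Gronwall lemma bounds $\partial_t^{n+1}v$. By induction, all time derivatives are bounded.

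*Space derivatives.* Suppose all time derivatives of $v$ lie in $L^\infty(0,T;H^n)$. Since $H^n\cap L^\infty$ is an algebra, the same holds for $w$ and $\mathcal F(v)$. Apply (7.1) to

$$
\mathcal A\,\partial_t^jv=\partial_t^j\big(I-\mathcal F(v)\big)-\partial_t^{j+1}v
$$

to pass from $n$ to $n+2$. Induction from $n=0$ proves (c).

**(d)** By the Lax–Milgram theorem on $V$ and the compatibility condition on $h$, there is $\Phi_h(t)\in V$ with

$$
a_0(\Phi_h,\varphi)+([\Phi_h],[\varphi])=\int_{\partial D}h\varphi\qquad\forall\varphi\in H^1(D).
$$

Scalar elliptic regularity, applied repeatedly, shows that $\Phi_h$ is piecewise smooth. It vanishes near $T$.

Seek $\Phi=\Phi_h+\mathcal S\phi$. After reversing time, $(\phi,\Psi)$ solves a linear system of the form treated in (c), with smooth coefficients, zero initial data, and smooth sources that vanish near the initial time. Duhamel iteration gives a bounded solution. The last two steps of (c) show that it is smooth. ∎
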